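\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Weyl formulas for ray-splitting billiards with corners and junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the area, perimeter and constant terms of the smoothed
spectral counting function for planar billiards made of any finite
number of dielectric or acoustic media. Walls and interfaces may be
curved and may meet at arbitrary nonzero angles. The expansion is
proved, with a remainder estimate. Once the matching conditions are
fixed, its constant term does not depend on the wave speeds. This
allows us to bypass the diffraction problem for a penetrable wedge and
to express the contribution of every corner or junction as a single
integral of an elementary function. The rules conjectured by D\'ecanini
and Folacci are thereby established and completed. Their rule for right
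angles holds where an interface meets a wall, but does not extend to
the corners of an inclusion.
\end{abstract}

\maketitle

\section{Introduction}

The number $\mathcal N(k)$ of modes of a cavity with wave number at
most $k$ fluctuates around a smooth function $\bar{\mathcal N}(k)$
whose leading term goes back to Weyl \cite{Weyl}. The history and the
uses of this function are described in Refs.~\onlinecite{Kac,BaltesHilf}.
For a homogeneous planar billiard, its first three terms are well
understood, the constant one being the sum of a curvature integral
\cite{McKeanSinger,BransonGilkey} and of corner contributions
\cite{Cheeger,vdBS}. Curvilinear polygons with mixed boundary
conditions have been treated by Nursultanov, Rowlett and Sher
\cite{NRS} (see Refs.~\onlinecite{LooiSher,Mardby} for recent
refinements), and Frank and Larson \cite{FrankLarson} have obtained
three-term asymptotics for the Riesz means of polygons.

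Much less is known when the billiard contains several media, so that
rays split at the interfaces \cite{Couchman}. Interface corrections to
the Weyl formula have been studied by Safarov \cite{Safarov}, by Prange
\textit{et al} \cite{Prange} and by Kohler and Bl\"umel
\cite{KohlerBlumel}, and tested in a microwave cavity \cite{Vaa}.
Heat-kernel coefficients are available for the dielectric cylinder
\cite{BordagPirozhenko} and for smooth interfaces across which the
metric is continuous \cite{GKV}. For a smooth interface with a jump of
the wave speed, there is a multiple-scattering series \cite{PNB}. The
work closest to ours is that of D\'ecanini and Folacci \cite{DF}. By
the method of Berry and Howls \cite{BerryHowls}, they computed three
terms of $\bar{\mathcal N}(k)$ for two concentric circles and for one
half of that billiard, and they inferred rules for other shapes. They
left the proof of these rules open, and their only statement on
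ray-splitting corners concerns right angles. To our knowledge, the
contribution of a general ray-splitting corner has not been found
since.

Here we treat billiards with any finite number of media and with
piecewise smooth walls and interfaces. Each medium is described by its
index of refraction $N>0$ and by a second constant $a>0$. The field
satisfies $\Delta\Phi+N^2k^2\Phi=0$ in each medium, the Dirichlet or
the Neumann condition on each wall, and
\begin{equation}\label{match}
\Phi_+=\Phi_-,\qquad a_+\,\partial_\perp\Phi_+=a_-\,\partial_\perp\Phi_-
\end{equation}
on each interface, where $\partial_\perp$ is the normal derivative. One
has $a=1$ for the TM polarization and $a=1/N^2$ for the TE
polarization, while in acoustics $a$ is the inverse density. The
parameter $\alpha$ of Ref.~\onlinecite{DF} is the ratio of two values
of $a$. Our main result is the three-term formula (\ref{main}), with
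the coefficients (\ref{coeffs}). In it, a point where any number of
media meet at any angles contributes the explicit amount (\ref{Cv}).

The difficulty is that variables do not separate at a corner between
media of different indices, so that no usable Green function is at
hand. We therefore first prove that a three-term expansion exists,
without computing it. We then show that its constant term does not
change when all the indices are deformed to $1$ at fixed $a$. After
this deformation the variables do separate. Several ingredients are
borrowed. Localization through the finite speed of waves is classical
\cite{CGT}. The deformation argument adapts, to discontinuous
coefficients, the known conformal invariance of the constant heat
coefficient on smooth manifolds
\cite{BransonOrsted,ParkerRosenberg,BransonGilkey}. That the tip of a
cone contributes the vacuum energy of its cross section is an idea
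found in the works of Cheeger \cite{Cheeger} and of Cardy and Peschel
\cite{CardyPeschel}. Our cross section is a piecewise uniform string,
whose vacuum energy was studied by Brevik, Nielsen and Elizalde
\cite{BrevikNielsen,BrevikElizalde}. The same angular problem appears
in the Casimir effect for a wedge with a uniform speed of light
\cite{BEM}.

The sections are arranged as follows. In Section II, we define the
billiard and establish the properties of its local density of modes. In
Section III, we deduce the existence of the expansion. In Section IV,
we evaluate its coefficients and obtain the Weyl formula. Section V
gives closed forms for the simplest corners and junctions, and Section
VI compares them with known cases. In Section VII, we collect the
resulting rules and indicate their limits.

\section{Wave operator for the general ray-splitting billiard and local
density of modes}

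The billiard is a bounded connected open set $\Omega$ of the plane,
together with a finite graph $\mathcal G\subset\bar\Omega$. We make the
following assumptions:
\begin{itemize}
\item[(i)] The edges $\Gamma$ of $\mathcal G$ are simple regular arcs,
$C^\infty$ up to their ends, which meet only at their ends (the
vertices $v$). The tangent half-lines issuing from a vertex are
pairwise distinct. The two ends of an edge may coincide, so that a
smooth closed curve is an edge with an artificial vertex.
\item[(ii)] $\partial\Omega$ consists of disjoint simple closed curves
made of edges, the walls. Each wall carries the Dirichlet condition
($\epsilon=-1$) or the Neumann condition ($\epsilon=+1$). The other
edges are the interfaces.
\item[(iii)] $N$ and $a$ are constant on each component (cell) of
$\Omega\setminus\mathcal G$.
\end{itemize}
The two sides of an edge are labeled $\pm$, with $\Omega$ on the $+$
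side of a wall. The length of $\Gamma$ is $\ell_\Gamma$, and its
curvature $\kappa$ is positive where it bends towards the $+$ side.

It is convenient to work with a wider class of problems. Let $X$ be a
planar Lipschitz domain and $V$ the space of functions of $H^1(X)$
which vanish on the Dirichlet part of $\partial X$. Let $A({\bf x})$ be
a real symmetric matrix and $w({\bf x})$ a function, both measurable,
with $\Lambda^{-1}\le A,w\le\Lambda$ for a fixed $\Lambda$. We denote
by $H$ the self-adjoint operator in $L^2(X,w\,d^2{\bf x})$ defined by
the quadratic form
\begin{equation}\label{form}
\int_X A\nabla u\cdot\nabla\bar u\;d^2{\bf x},\qquad u\in V.
\end{equation}
The billiard itself is the case $X=\Omega$, $A=a$, $w=aN^2$, which
gives the matching conditions (\ref{match}). Its eigenvalues, repeated
according to multiplicity, are written $k_i^2$ with $k_i\ge0$.

Let $f$ be an even Schwartz function. The constants in all the
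estimates below depend on $f$ only through a factor which is a Schwartz
seminorm of $f$. The symbol $O(L^{-\infty})$ means $O(L^{-M})$ for
every $M$. We need three properties of $f(\sqrt H)$.

\textit{Boundedness.} The domains $X$ that we use are the plane,
infinite sectors, dilates by factors $\ge1$ of fixed bounded Lipschitz
domains, and uniformly bi-Lipschitz images of these. They satisfy the
Nash inequality $\|u\|_2^2\le C\|u\|_1\|u\|_{H^1}$ with a common
constant, because such a dilation does not increase that constant. The
semigroup $e^{-tH}$ is sub-Markovian, so Nash's theorem
\cite{Davies} gives $\|e^{-t(H+1)}\|_{2\to\infty}\le Ct^{-1/2}$.
Splitting $t$ into two halves improves this to $Ct^{-1/2}e^{-t/2}$.
After integration over $t$, we see that $(H+1)^{-1}$ has a kernel whose
rows $G_{\bf x}$ are uniformly bounded in $L^2$. The local density of
modes
\begin{equation}
n({\bf x})=w({\bf x})\,\big\langle G_{\bf x},(H+1)^2f(\sqrt H)\,G_{\bf x}\big\rangle
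\end{equation}
therefore satisfies, for every bounded measurable $E\subset X$,
\begin{equation}\label{bound}
\int_E n\,d^2{\bf x}=\mathrm{Tr}\,[{\bf 1}_Ef(\sqrt H){\bf 1}_E],\qquad
|n|\le C\sup_k\,(1+k^2)^2|f(k)| .
\end{equation}
The first relation shows that the measure $n\,d^2{\bf x}$ is invariant
under bi-Lipschitz changes of variables.

\textit{Locality.} Suppose that two problems have the same domain,
coefficients and boundary conditions within a distance $L\ge1$ of $E$.
Waves travel at a speed at most $\Lambda$. This remains true for
measurable coefficients, since it follows from the Davies-Gaffney
estimate \cite{Sikora}. By uniqueness for the wave equation,
$\cos(t\sqrt H){\bf 1}_E$ is then the same for both problems as long as
$|t|\le L/(2\Lambda)$. In
\begin{equation}
f(\sqrt H)=\frac1{2\pi}\int\hat f(t)\cos(t\sqrt H)\,dt
\end{equation}
we cut $\hat f$ smoothly into a part supported in $|t|\le L/(2\Lambda)$
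and a part supported in $|t|\ge L/(4\Lambda)$. The first part gives
equal densities on $E$. All the seminorms of the second are
$O(L^{-\infty})$. By (\ref{bound}), the two densities satisfy
\begin{equation}\label{local}
n-n'=O(L^{-\infty})\quad\text{uniformly on }E .
\end{equation}
They are exactly equal on $E$ if $\hat f$ is supported in $[-1,1]$ and
$L\ge2\Lambda$.

\textit{Smoothness.} Let $X$ be the dilate by $L\ge1$ of a fixed
bounded domain, and let $A$ and $w$ vary while $V$ is kept fixed. The
Neumann eigenvalues of the undilated domain are at least $cj$
($j=0,1,\dots$). By the min-max principle, the singular values $s_j$ of
the embedding $\iota:V\to L^2(X,d^2{\bf x})$ obey
$s_j^2\le(1+cj/L^2)^{-1}$, so that $\sum_js_j^4\le CL^2$. Let
$B:V\to V^*$ be the operator of the form (\ref{form}) augmented by
$\int w|u|^2$. It is linear in $(A,w)$ and has a uniformly bounded
inverse. Multiplication by $w^{1/2}$ makes $(H+1)^{-1}$ unitarily
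equivalent to
\begin{equation}\label{Sdef}
S=w^{1/2}\,\iota\,B^{-1}\iota^*\,w^{1/2},
\end{equation}
which is self-adjoint on the fixed space $L^2(X,d^2{\bf x})$. The
operator $S$ and its derivatives with respect to $(A,w)\in L^\infty$
have norms $O(1)$. By H\"older's inequality for Schatten norms, their
Hilbert-Schmidt norms are $O(L)$.

Now write $f(\sqrt{1/z-1})=z^2\psi(z)$. Since $f$ is even and rapidly
decreasing, $\psi$ is smooth on $[0,1]$, and we extend it to a
compactly supported $C^4$ function. Duhamel's formula, applied to
$\psi(S)=(2\pi)^{-1}\int\hat\psi(t)e^{itS}dt$, shows that $\psi(S)$ and
its first two derivatives have norms $O(1)$. As
$\int_En\,d^2{\bf x}=\mathrm{Tr}\,[{\bf 1}_ES^2\psi(S)]$, we conclude
that
\begin{equation}\label{smooth}
\Big\|D^j_{(A,w)}\int_En\,d^2{\bf x}\Big\|\le CL^2,\qquad j=1,2,
\end{equation}
uniformly in $E$.

The same representation provides a variation formula. Let $X$ be
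bounded, $A$ fixed and $w=w_0e^{\tau\phi}$ with $\phi$ real and
bounded. Differentiating (\ref{Sdef}) gives
$\partial_\tau S=\frac12(\phi S+S\phi)-S\phi S$. For
$g(z)=z^2\psi(z)=\exp[-t(1/z-1)]$, Duhamel's formula and the cyclicity
of the trace give
\begin{equation}
\partial_\tau\mathrm{Tr}\,g(S)=\mathrm{Tr}\,[g'(S)\,\partial_\tau S]
=\mathrm{Tr}\,[\phi\,g'(S)(S-S^2)].
\end{equation}
Because $g'(z)(z-z^2)=t(1/z-1)g(z)$, this reads
\begin{equation}\label{variation}
\partial_\tau\mathrm{Tr}\,e^{-tH_\tau}
=-t\,\partial_t\,\mathrm{Tr}\,[\phi\,e^{-tH_\tau}] .
\end{equation}
No continuity of $\phi$ is required here.

\section{From the local density to a three-term expansion}

Let $\phi$ be the product of a smooth function on $\bar\Omega$ and of a
function constant on each cell. We write $\phi^\pm_\Gamma$ for its
limits on the two sides of $\Gamma$. When the billiard is enlarged by
the factor $1/h$, its wave numbers become $hk_i$. If $n$ is the density
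of the enlarged billiard, we thus have
\begin{equation}
\mathrm{Tr}\,[\phi f(h\sqrt H)]=\int_{\Omega/h}\phi(h{\bf x})\,n({\bf x})\,d^2{\bf x}.
\end{equation}
In a homogeneous plane the density is $bN^2$, with
$b=(2\pi)^{-1}\int_0^\infty kf(k)\,dk$. By (\ref{bound}) and
(\ref{local}), the excess density $q=n-bN^2$ satisfies
\begin{equation}\label{decay}
|q({\bf x})|\le C_M\,[1+\mathrm{dist}({\bf x},\text{edges})]^{-M}
\quad\text{for every }M .
\end{equation}
The same bound holds for the infinite straight edges and the cones
introduced below. We examine in turn the edges and the vertices.

Consider first an infinite straight edge $y=0$ with the same media, or
the same wall condition, as $\Gamma$. Its excess density is a function
$q_\Gamma(y)$, which we extend by zero to $y<0$ for a wall. We set
\begin{equation}
\beta^\pm_\Gamma=\int_{\pm y>0}q_\Gamma(y)\,dy,\qquad
\beta_\Gamma=\beta_\Gamma^++\beta_\Gamma^- .
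\end{equation}
Near the enlarged edge, we use the arc length $x$ and the signed
distance $y$ as coordinates. The coefficients become
\begin{equation}\label{Fermi}
A=a\,\mathrm{diag}(J^{-1},J),\qquad w=aN^2J,\qquad J=1-\eta y,
\end{equation}
with $\eta=h\kappa(hx)$.

As a model, take (\ref{Fermi}) with a constant $\eta$,
$|\eta|\le1/(10L)$, on the square $|x|,|y|<2L$ (its upper half for a
wall), with the Dirichlet condition on the artificial sides. For this
model we define
\begin{equation}
F^\pm_L(\eta)=\int_{E_L^\pm}(n-bN^2J)\,dx\,dy,\qquad
E_L^\pm=\{0<x<1,\ 0<\pm y<L\},
\end{equation}
with $F_L^-=0$ for a wall. The first and second $\eta$-derivatives of
the coefficients are $O(L)$ and $O(L^2)$, so (\ref{smooth}) gives
\begin{equation}\label{Taylor}
F_L^\pm(\eta)=F_L^\pm(0)+\eta\,(F_L^\pm)'(0)+O(\eta^2L^4).
\end{equation}
By (\ref{local}) and (\ref{decay}),
$F^\pm_L(0)=\beta_\Gamma^\pm+O(L^{-\infty})$.

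To control the derivative, let $L\le L'\le2L$ and $|\eta|\le1/(20L)$.
The models of sizes $L$ and $L'$ coincide within a distance $L$ of
$E^\pm_L$. Within a distance $L/2$ of $E^\pm_{L'}\setminus E^\pm_L$,
the larger model is a homogeneous medium written in polar coordinates
(Cartesian ones if $\eta=0$). Hence
$F^\pm_{L'}(\eta)-F^\pm_L(\eta)=O(L^{-\infty})$ uniformly in $\eta$.
Using this at $\eta=0$ and at $\eta=L^{-M}$, together with
(\ref{Taylor}), we find
$(F^\pm_{L'})'(0)-(F^\pm_L)'(0)=O(L^{4-M})$ for every $M\ge2$. Summing
over dyadic values of $L$, we see that $(F_L^\pm)'(0)$ tends to a limit
$\omega^\pm_\Gamma$ faster than any power of $1/L$. Thus
\begin{equation}\label{model}
F_L^\pm(\eta)=\beta_\Gamma^\pm+\omega_\Gamma^\pm\,\eta+O(\eta^2L^4)+O(L^{-\infty}).
\end{equation}
The number $\omega_\Gamma=\omega_\Gamma^++\omega_\Gamma^-$ depends only
on $f$ and on the media and the condition along $\Gamma$.

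We now fix $0<\delta<1$ and put $L=h^{-\delta/4}$, so that errors
$O(L^{-\infty})$ are smaller than any power of $h$. Around each
enlarged edge we take the collar $|y|<L$. We stop it at an arc length
$R_{\Gamma v}\in[KL,KL+1]$ from each end $v$, in such a way that its
length is an integer. The constant $K$ is chosen large in terms of the
smallest angle between edges. For small $h$, the collars are then
disjoint, and a coordinate square of half-side $2L$ centered on the
axis of a collar is embedded and meets no other part of the graph.

Each collar is cut into $O(1/h)$ boxes $x_0<x<x_0+1$. By locality, the
density in a box can be computed in the square centered at $(x_0,0)$.
Freezing $\eta$ at $h\kappa(hx_0)$ in that square changes the
coefficients by $O(h^2L^2)$. From (\ref{smooth}) and (\ref{model}), the
two halves of the box contribute
\begin{equation}\label{box}
\int_{\mathrm{box},\,\pm y>0}q\,d^2{\bf x}
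=\beta_\Gamma^\pm+h\,\omega_\Gamma^\pm\,\kappa(hx_0)+O(h^2L^4).
\end{equation}
If the weight $\phi(h{\bf x})$ is inserted, the result is
$\beta^\pm_\Gamma\phi_\Gamma^\pm(hx_0)+O(h)$. Indeed, the weight
differs from $\phi^\pm_\Gamma(hx_0)$ by at most $Ch(1+|y|)$, and
(\ref{decay}) applies.

Consider next a vertex $v$, taken as the origin. Its tangent cone is
the infinite billiard obtained by replacing the edges issuing from $v$
by their tangent half-lines. Let $q_v$ be the excess density of this
cone, extended by zero to the whole plane. Let $\phi_v$ be equal, in
each sector, to the corresponding limit of $\phi$ at $v$. With
Cartesian coordinates $(x_\Gamma,y_\Gamma)$ along and across the
half-line tangent to $\Gamma$, we define
\begin{equation}\label{Wdef}
W_v=\phi_vq_v-\sum_{\Gamma\ni v}\sum_\pm\phi_\Gamma^\pm(v)\,
{\bf 1}_{\{x_\Gamma>0,\ \pm y_\Gamma>0\}}\,q_\Gamma(y_\Gamma),
\end{equation}
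where an edge with both ends at $v$ is counted twice. Within a small
fixed angle of one half-line, locality shows that the first term
cancels the term of that half-line up to $O(|{\bf x}|^{-\infty})$.
Every term which is not involved in such a cancellation is itself
$O(|{\bf x}|^{-\infty})$, by (\ref{decay}). So $W_v$ is bounded and
rapidly decreasing, and we may set
\begin{equation}
c_v(\phi)=\int W_v\,d^2{\bf x},\qquad c_v=c_v(1).
\end{equation}

Let $U_v$ be the part of the enlarged billiard which lies in the disk
$|{\bf x}|<2KL$ and outside the collars. Let $U_v^0$ be the same disk
with the straight strips $x_\Gamma>R_{\Gamma v}$, $|y_\Gamma|<L$
removed. The set $U^0_v$ contains the disk of radius $KL$, and it meets
the half-strip $x_\Gamma>0$, $|y_\Gamma|<L$ in a rectangle of length
$R_{\Gamma v}$. Integrating (\ref{Wdef}) over it gives
\begin{equation}\label{vertex}
\int_{U_v^0}\phi_vq_v\,d^2{\bf x}=c_v(\phi)
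+\sum_{\Gamma\ni v}\sum_\pm R_{\Gamma v}\,\beta_\Gamma^\pm\phi^\pm_\Gamma(v)
+O(L^{-\infty}).
\end{equation}

To pass from the cone to the billiard, note that the enlarged edges
have polar equations $\theta=\vartheta_\Gamma(hr)$ with smooth
$\vartheta_\Gamma$. Let $\Psi$ be the map which preserves $r$, sends
each angle $\vartheta_\Gamma(0)$ to $\vartheta_\Gamma(hr)$, and is
affine in $\theta$ in between. For $r<3KL$, it is a bi-Lipschitz map of
the cone onto the billiard which respects the media, with
$D\Psi=1+O(hL)$ and $\Psi({\bf x})-{\bf x}=O(hL^2)$. By locality, both
problems can be truncated at $r=3KL$. After the change of variables
$\Psi$, their coefficients differ by $O(hL)$. By (\ref{smooth}), the
integrals of their excess densities over any subset of $r<2KL$ differ
by $O(hL^3)$. Moreover, the weight differs from $\phi_v$ by $O(hL)$,
and inside the cone the sets $\Psi^{-1}(U_v)$ and $U_v^0$ differ by an
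area $O(hL^3)$. The densities being bounded, we obtain
\begin{equation}\label{vertex2}
\int_{U_v}\phi(h{\bf x})\,q\,d^2{\bf x}=\int_{U_v^0}\phi_vq_v\,d^2{\bf x}+O(hL^3).
\end{equation}

A point which belongs to no collar and to no $U_v$ is at a distance at
least $L$ from the graph. By (\ref{decay}), such points contribute
negligibly to the integral of $q$. It remains to add (\ref{box}) over
the boxes and (\ref{vertex})-(\ref{vertex2}) over the vertices. The
terms in $R_{\Gamma v}$ restore the ends cut off from the collars, and
the Riemann sum $\sum h\kappa(hx_0)$ equals
$\int_\Gamma\kappa\,ds+O(hL)$. For $\phi=1$ the total error is
$O(hL^4)$, and we find
\begin{equation}\label{exist}
\sum_if(hk_i)=\frac b{h^2}\int_\Omega N^2d^2{\bf x}
+\frac1h\sum_\Gamma\beta_\Gamma\ell_\Gamma
+\Big[\sum_\Gamma\omega_\Gamma\int_\Gamma\kappa\,ds+\sum_vc_v\Big]+O(h^{1-\delta}).
\end{equation}
For a general weight, the same summation gives
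\begin{equation}\label{weighted}
\mathrm{Tr}\,[\phi f(h\sqrt H)]=\frac b{h^2}\int_\Omega\phi N^2d^2{\bf x}
+\frac1h\sum_\Gamma\sum_\pm\beta^\pm_\Gamma\int_\Gamma\phi_\Gamma^\pm\,ds+O(1).
\end{equation}
What matters in (\ref{weighted}) is that it contains no term in
$\log h$. Our estimates depend on the media only through $\Lambda$.
They are also uniform when the geometry and the weight vary smoothly
with a parameter in a compact interval.

\section{From the three-term expansion to the smoothed spectral
counting function}

We first evaluate the coefficients of (\ref{exist}) for
$f(k)=e^{-k^2}$. Its left-hand side is then the heat trace
$Z(t)=\mathrm{Tr}\,e^{-tH}$ at $t=h^2$, and $b=1/(4\pi)$.

For the straight edge, the excess density at time $t$ is
$t^{-1}q_\Gamma(y/\sqrt t)$. Its integral against $e^{-t}dt$ is the
diagonal value of the reflected part of the Green function of $H+1$. A
Fourier transformation along the edge gives, for $\pm y>0$,
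\begin{equation}
\int_0^\infty\frac{e^{-t}}t\,q_\Gamma\Big(\frac y{\sqrt t}\Big)dt
=\pm\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,\frac{N_\pm^2}{2\mu_\pm}\,
\mathcal R(p)\,e^{-2\mu_\pm|y|},\qquad \mu_\pm=\sqrt{p^2+N_\pm^2}.
\end{equation}
Here $\mathcal R=(a_+\mu_+-a_-\mu_-)/(a_+\mu_++a_-\mu_-)$ for an
interface, by (\ref{match}). For a wall, $\mathcal R=\epsilon$ and only
the $+$ side is present. Integration over $y$, which is absolutely
convergent, yields $\beta_\Gamma=\lambda_\Gamma/(8\sqrt\pi)$ with
\begin{subequations}\label{lambda}
\begin{eqnarray}
\lambda_\Gamma&=&\epsilon N_+\quad\text{for a wall},\\
\lambda_\Gamma&=&\frac2\pi\int_0^\infty\frac{a_+\mu_+-a_-\mu_-}{a_+\mu_++a_-\mu_-}
\Big(\frac{N_+^2}{\mu_+^2}-\frac{N_-^2}{\mu_-^2}\Big)dp
\quad\text{for an interface}.\label{lambdab}
\end{eqnarray}
\end{subequations}

We turn to the constant term of $Z(t)$, that is, to the square bracket
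in (\ref{exist}). Consider billiards labeled by $0\le\tau\le1$ which,
possibly after a change of variables, have the same quadratic form and
the weights $w_0e^{\tau\phi}$. Assume that (\ref{weighted}) holds
uniformly in $\tau$. Then
\begin{equation}\label{Y}
Y(t)=\int_0^1\mathrm{Tr}\,[\phi\,e^{-tH_\tau}]\,d\tau=\frac{Y_0}t+\frac{Y_1}{\sqrt t}+O(1)
\end{equation}
for some numbers $Y_0$ and $Y_1$. Integrating (\ref{variation}) over
$\tau$ and then over time, we get
\begin{equation}\label{key}
\int_t^1[Z_{\tau=1}(t')-Z_{\tau=0}(t')]\,\frac{dt'}{t'}=Y(t)-Y(1).
\end{equation}
By (\ref{exist}), the left-hand side is a linear combination of $1/t$,
$1/\sqrt t$ and $\log(1/t)$, plus a bounded function. The coefficient
of $\log(1/t)$ is the difference between the two constant terms. By
(\ref{Y}), the right-hand side contains no logarithm. \textit{The
constant terms for $\tau=0$ and $\tau=1$ are therefore equal.}

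We apply this first to the indices $N^\tau$, with the geometry and $a$
unchanged, so that $\phi=2\log N$. The constant term of any billiard is
thus the same as that of the billiard with the same $a$ and with $N=1$
everywhere. From now on, we need $\omega_\Gamma$ and $c_v$ only for
$N=1$.

For a wall, $\omega_\Gamma$ does not involve $a$, which cancels out of
the model problem. The heat trace of the homogeneous unit disk has the
constant term $1/6$ for both boundary conditions
\cite{McKeanSinger,BransonGilkey}, and $W_v=0$ at its artificial
vertex. Hence $\omega_\Gamma=1/(12\pi)$ for every wall.

For an interface, take the Dirichlet square
$|\mathrm{Re}\,z|,|\mathrm{Im}\,z|<1$, with the two media on either
side of $\mathrm{Re}\,z=0$. Its images under the injective conformal
maps $z\mapsto(e^{\tau z}-1)/\tau$ form a smooth family of billiards,
which reduces to the square at $\tau=0$. Pulled back to the square,
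they all have the same quadratic form, and their weights are
$a\,e^{2\tau\,\mathrm{Re}\,z}$. They therefore have the same constant
term. Now the maps preserve angles, so the $c_v$ do not change. The
total curvature of the walls remains zero, since two sides stay
straight and the other two turn by $2\tau$ and $-2\tau$. On the other
hand, $\int\kappa\,ds$ along the interface passes from $0$ to $\pm2$.
Hence $\omega_\Gamma=0$ for every interface.

There remain the vertices. Let the tangent cone at $v$ consist of $m$
consecutive sectors, with angles $\theta_1,\dots,\theta_m$ and
parameters $a_1,\dots,a_m$. We put $\Theta=\sum_j\theta_j$, so that
$\Theta=2\pi$ if $v$ lies inside $\Omega$. Since $N=1$, the operator
separates in polar coordinates. The angular problem is
\begin{equation}\label{angular}
-\frac1a\frac d{d\theta}\Big(a\frac{d\chi}{d\theta}\Big)=\nu^2\chi ,
\end{equation}
with periodic conditions for an interior vertex. For a vertex on
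$\partial\Omega$, the conditions are those of the walls, $\epsilon$ at
$\theta=0$ and $\epsilon'$ at $\theta=\Theta$. Let $\nu_j^2$ be the
eigenvalues, with $\nu_j\ge0$. By Weber's integral \cite{Watson}, the
radial heat kernel of the mode $\nu$ is
$(2t)^{-1}e^{-(r^2+r'^2)/4t}I_\nu(rr'/2t)$. The density of the cone
thus satisfies
\begin{equation}
\int_0^\Theta n\,d\theta=\frac12\,e^{-r^2/2}\sum_jI_{\nu_j}(r^2/2).
\end{equation}
Let $\sigma>0$ and $\zeta=\cosh\sigma-1$. The formula
$\int_0^\infty e^{-u\cosh\sigma}I_\nu(u)\,du=e^{-\nu\sigma}/\sinh\sigma$
\cite{Watson} and the positivity of all the terms give
\begin{equation}\label{cone1}
\int e^{-\zeta r^2/2}\,n\,d^2{\bf x}=\frac{T(\sigma)}{2\sinh\sigma},\qquad
T(\sigma)=\sum_je^{-\nu_j\sigma}.
\end{equation}
The same integral can be expanded for small $\sigma$ by means of
(\ref{Wdef}):
\begin{eqnarray}\label{cone2}
\int e^{-\zeta r^2/2}\,n\,d^2{\bf x}
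&=&\frac\Theta{4\pi\zeta}+\sqrt{\frac\pi{2\zeta}}\sum_{\Gamma\ni v}\beta_\Gamma+c_v+O(\sqrt\zeta)
\nonumber\\
&=&\frac\Theta{2\pi\sigma^2}+\frac{\sqrt\pi}\sigma\sum_{\Gamma\ni v}\beta_\Gamma
+c_v-\frac\Theta{24\pi}+O(\sigma).
\end{eqnarray}
So $c_v$ is determined by the behavior of $T(\sigma)$ near $\sigma=0$.

To find this behavior, set $\nu^2=-\xi^2$ in (\ref{angular}). In each
sector, $\chi=\chi_++\chi_-$ with $\chi_\pm$ proportional to
$e^{\pm\xi\theta}$. We introduce
\begin{equation}\label{PQ}
\rho_j=\frac{a_{j+1}-a_j}{a_{j+1}+a_j},\qquad
P_j=\begin{pmatrix}1&0\\0&e^{-2\theta_j\xi}\end{pmatrix},\qquad
Q_j=\begin{pmatrix}1&\rho_j\\\rho_j&1\end{pmatrix},
\end{equation}
with $a_{m+1}=a_1$ for an interior vertex. Across the sector $j$, the
column $(\chi_+,\chi_-)$ is multiplied by $e^{\theta_j\xi}P_j$. Across
the next interface, the continuity of $\chi$ and of $a\chi'$ multiplies
it by $Q_j/(1+\rho_j)$. A wall imposes $\chi_-=\epsilon\chi_+$. In the
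periodic case the monodromy matrix has determinant $1$, and the
eigenvalue condition is that its trace equals $2$. Up to a constant
factor, the characteristic function of (\ref{angular}) is therefore
$\xi^le^{\Theta\xi}\mathcal D_v(\xi)$, where
\begin{subequations}\label{Dv}
\begin{eqnarray}
\mathcal D_v(\xi)&=&\mathrm{tr}\,(Q_mP_m\cdots Q_1P_1)-2e^{-2\pi\xi}\prod_{j=1}^m(1+\rho_j)
\quad\text{if }v\in\Omega,\\
\mathcal D_v(\xi)&=&(1,\,-\epsilon')\,P_mQ_{m-1}P_{m-1}\cdots Q_1P_1
\begin{pmatrix}1\\\epsilon\end{pmatrix}\quad\text{if }v\in\partial\Omega,
\end{eqnarray}
\end{subequations}
and $l=0$ or $l=(\epsilon+\epsilon')/2$ respectively.

The characteristic function is entire of order $1/2$ in $\xi^2$. Its
zeros are the points $\xi^2=-\nu_j^2$, with orders equal to the
multiplicities of the eigenvalues, as for every regular self-adjoint
Sturm-Liouville problem \cite{Zettl}. Hadamard's factorization theorem
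then gives
\begin{equation}\label{Hadamard}
\sum_j\frac{2\xi}{\xi^2+\nu_j^2}=\Theta+\frac l\xi+\frac{\mathcal D_v'(\xi)}{\mathcal D_v(\xi)} .
\end{equation}
Note that $\mathcal D_v-1$ is a finite sum of decaying exponentials and
that $\mathcal D_v$ has no positive zero. It is thus positive for
$\xi>0$, and $\log\mathcal D_v$ is integrable at $0$ and exponentially
small at infinity.

The sine transform of $2\xi/(\xi^2+\nu^2)$ is $\pi e^{-\nu\sigma}$. We
may transform (\ref{Hadamard}) term by term as a distribution on
$\sigma>0$. Indeed, its terms are positive and their sum is
$O(1+1/\xi)$, whereas the sine transform of a test function decreases
rapidly and vanishes at $\xi=0$. After one integration by parts, we
obtain
\begin{equation}\label{Tsigma}
T(\sigma)=\frac\Theta{\pi\sigma}+\frac l2
-\frac\sigma\pi\int_0^\infty\cos(\sigma\xi)\log\mathcal D_v(\xi)\,d\xi ,
\end{equation}
which holds pointwise because both sides are continuous. We insert it
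in (\ref{cone1}), use
$1/(2\sinh\sigma)=1/(2\sigma)-\sigma/12+O(\sigma^3)$, and compare the
terms of order $\sigma^0$ with (\ref{cone2}). We find
$c_v=\mathcal C_v$, where
\begin{equation}\label{Cv}
\mathcal C_v=-\frac\Theta{24\pi}-\frac1{2\pi}\int_0^\infty\log\mathcal D_v(\xi)\,d\xi .
\end{equation}

All the coefficients of (\ref{exist}) are now known for $f=e^{-k^2}$
and, by rescaling $h$, for every Gaussian $e^{-\tau k^2}$. They are
continuous linear functionals of $f$. The Gaussians span a dense
subspace of the even Schwartz functions, since their $\tau$-derivatives
generate the even Hermite functions. The coefficients are therefore
determined for all $f$, and we have proved the following result.

\textit{For every billiard satisfying (i)-(iii), every even Schwartz
function $f$ and every $\delta>0$, one has, as $h\to0$,}
\begin{equation}\label{main}
\sum_if(hk_i)=\frac{\mathcal A}{2\pi h^2}\int_0^\infty kf(k)\,dk
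+\frac{\mathcal L}{4\pi h}\int_0^\infty f(k)\,dk+\mathcal C\,f(0)+O(h^{1-\delta}),
\end{equation}
\textit{where}
\begin{equation}\label{coeffs}
\mathcal A=\int_\Omega N^2d^2{\bf x},\qquad
\mathcal L=\sum_\Gamma\lambda_\Gamma\ell_\Gamma,\qquad
\mathcal C=\frac1{12\pi}\int_{\partial\Omega}\kappa\,ds+\sum_v\mathcal C_v ,
\end{equation}
\textit{with $\lambda_\Gamma$ given by (\ref{lambda}) and
$\mathcal C_v$ by (\ref{PQ}), (\ref{Dv}) and (\ref{Cv}).}

In other words, the smoothed spectral counting function is
\begin{equation}\label{Nbar}
\bar{\mathcal N}(k)=\frac{\mathcal A}{4\pi}k^2+\frac{\mathcal L}{4\pi}k+\mathcal C .
\end{equation}
This can be expressed directly in terms of the staircase
$\mathcal N(k)$. For $\gamma>0$, consider the Riesz mean of its
fluctuating part,
\begin{equation}
\mathcal M_\gamma(k)=\frac{2\gamma}{k^2}\int_0^k[\mathcal N(u)-\bar{\mathcal N}(u)]
\Big(1-\frac{u^2}{k^2}\Big)^{\gamma-1}u\,du .
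\end{equation}
An integration by parts shows that it is the remainder of (\ref{main})
for $f(u)=(1-u^2)_+^\gamma$ and $h=1/k$. For a given $\delta$, that
remainder is controlled by a finite number $M$ of derivatives of $f$.
If $\gamma>M$, we can approximate $(1-u^2)^\gamma_+$ in $C^M$ by smooth
even functions supported in $[-2,2]$. Hence
\begin{equation}\label{Riesz1}
\mathcal M_\gamma(k)=O(k^{-1+\delta})\quad\text{for all sufficiently large }\gamma .
\end{equation}

More can be said when all the edges are straight. Take $\hat f$
supported in $[-1,1]$, and let $L$ be a large fixed number in Section
III. Locality is then exact and there is nothing to straighten, so that
every error term vanishes. Thus (\ref{main}) holds with no remainder
for $h\le h_0$, where $h_0$ does not depend on $f$. The even extension
$\mathfrak m$ of the measure $d\mathcal N-d\bar{\mathcal N}$ therefore
annihilates all Schwartz functions whose Fourier transform is supported
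in $[-h_0,h_0]$. Testing it on the translates of a nonnegative such
function shows that $|\mathfrak m|([u,u+1])=O(1+|u|)$.

We conclude by a standard Fourier Tauberian argument (cf.\
Ref.~\onlinecite{FrankLarson}). Let $g(u)=(1-u^2/k^2)_+^\gamma$ and
$d=\big||u|-k\big|$. Let $\varphi$ be a Schwartz function whose Fourier
transform equals $1$ near $0$ and is supported in $[-h_0,h_0]$. We have
$|g(u-z)|\le Ck^{-\gamma}(d+|z|)^\gamma$ for all $z$, and
$|g^{(j)}(u-z)|\le C_jk^{-\gamma}d^{\gamma-j}$ for $|z|\le d/2$. All
the moments of $\varphi$ of positive order vanish, so Taylor's formula
gives $|g-g*\varphi|\le Ck^{-\gamma}(1+d)^{-3}$. Since $\mathfrak m$
annihilates $g*\varphi$, integration against $\mathfrak m$ yields
\begin{equation}\label{Riesz2}
\mathcal M_\gamma(k)=O(k^{1-\gamma})\quad\text{for straight edges and every }\gamma>0 .
\end{equation}
The constant term is thus visible as soon as $\gamma>1$. This extends
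to ray-splitting polygons the range obtained in
Ref.~\onlinecite{FrankLarson} for homogeneous ones.

\section{Ray-splitting corners and junctions}

The integral (\ref{Cv}) can often be simplified with the help of
\begin{equation}\label{integrals}
\int_0^\infty\log(1-e^{-2\theta\xi})\,d\xi=-\frac{\pi^2}{12\theta},\qquad
\int_0^\infty\log\Big(1+\frac{\sin z}{\cosh u}\Big)du=\frac{z(\pi-z)}2 ,
\end{equation}
where $|z|\le\pi/2$. The first formula follows by expanding the
logarithm, and the second by differentiating with respect to $z$.

For the TM polarization, all the $\rho_j$ vanish. An interior vertex
has $\mathcal D_v=(1-e^{-2\pi\xi})^2$ and $\mathcal C_v=0$. A boundary
vertex has $\mathcal D_v=1-\epsilon\epsilon'e^{-2\Theta\xi}$, so that
\begin{equation}\label{TM}
\mathcal C_v=\frac{\pi^2-\Theta^2}{24\pi\Theta}\quad(\epsilon=\epsilon'),\qquad
\mathcal C_v=-\frac{\pi^2+2\Theta^2}{48\pi\Theta}\quad(\epsilon\ne\epsilon').
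\end{equation}
\textit{For the TM polarization, the constant term is that of the empty
cavity, whatever the number, the shapes and the indices of the
dielectrics.}

The situation is different for the TE polarization and in acoustics.
Consider two media, with $\rho=(a_2-a_1)/(a_2+a_1)$. If their interface
has a corner of angle $\theta$ inside the cavity, (\ref{Dv}) gives
$\mathcal D_v=(1-e^{-2\pi\xi})^2-\rho^2(e^{-\theta\xi}-e^{-(2\pi-\theta)\xi})^2$,
and therefore
\begin{equation}\label{corner}
\mathcal C_v=-\frac1{2\pi}\int_0^\infty
\log\Big[1-\rho^2\,\frac{\sinh^2[(\pi-\theta)\xi]}{\sinh^2(\pi\xi)}\Big]d\xi .
\end{equation}
For a right angle, this becomes
\begin{equation}\label{right}
\mathcal C_v=\frac1{\pi^2}\arcsin^2\frac\rho2 .
\end{equation}
For instance, a rectangular dielectric of index $N$ placed in vacuum,
away from the walls, adds
$(4/\pi^2)\arcsin^2[(N^2-1)/(2N^2+2)]$ to the TE constant term.

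If the interface ends on a smooth wall of type $\epsilon$, with medium
$1$ filling the angle $\theta$, we have
$\mathcal D_v=1-e^{-2\pi\xi}+\epsilon\rho\,(e^{-2\theta\xi}-e^{-2(\pi-\theta)\xi})$
and
\begin{equation}\label{wall}
\mathcal C_v=-\frac1{2\pi}\int_0^\infty
\log\Big[1+\epsilon\rho\,\frac{\sinh[(\pi-2\theta)\xi]}{\sinh(\pi\xi)}\Big]d\xi .
\end{equation}
For $\rho\ne0$, this vanishes only at $\theta=\pi/2$. At $\theta=\pi/4$
it equals $-z(\pi-z)/(2\pi^2)$ with $z=\arcsin(\epsilon\rho/2)$.

If the two media alternate in four quadrants, as on a checkerboard, we
find
\begin{equation}\label{checker}
\mathcal D_v=(1-e^{-2\pi\xi})^2\Big[1-\frac{\rho^2}{\cosh^2(\pi\xi/2)}\Big],\qquad
\mathcal C_v=\frac1{\pi^2}\arcsin^2\rho .
\end{equation}

The sign of (\ref{corner}) has a consequence for the inverse problem.
Consider a cavity with $p$ holes whose boundary components are smooth,
each carrying a single boundary condition. Let the interfaces be
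disjoint piecewise smooth simple closed curves which do not touch the
walls, with $\rho\ne0$ across each of them. Since (\ref{corner}) is
strictly positive for $\theta\ne\pi$, we have
\begin{equation}
\mathcal C\ge\frac{1-p}6,
\end{equation}
with equality if and only if no interface has a corner. Among such
cavities of a given topology, the spectrum thus reveals whether the
inclusions have corners. For the outer boundary of a homogeneous drum,
a statement of this kind is due to Lu and Rowlett \cite{LuRowlett}.

\section{Analytical checks}

The following comparisons are not part of the proof, but they test its
outcome.

For the annular billiard, (\ref{lambdab}) is the integral which
D\'ecanini and Folacci \cite{DF} obtained from Bessel functions and
reduced to complete elliptic integrals. Eq.~\ref{coeffs} gives
$\mathcal C=1/6$, which is their value. For their half billiard, the
curved wall contributes $1/12$. The two points where the interface
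meets the diameter contribute nothing, by (\ref{wall}). By (\ref{TM}),
each of the two outer corners contributes $1/16$ if the diameter is a
Dirichlet wall and $-1/16$ if it is a Neumann wall. We recover their
constants $1/12\pm1/8$. The values (\ref{TM}) themselves are the known
ones for homogeneous corners \cite{vdBS,NRS}.

When $\rho\to1$, one expects the two media to decouple, the interface
acting as a Dirichlet wall for medium $1$ and as a Neumann wall for
medium $2$. In this limit the bracket in (\ref{corner}) becomes
$\sinh(\theta\xi)\sinh[(2\pi-\theta)\xi]/\sinh^2(\pi\xi)$, and
\begin{equation}
\mathcal C_v\to\frac{\pi^2-\theta^2}{24\pi\theta}
+\frac{\pi^2-(2\pi-\theta)^2}{24\pi(2\pi-\theta)},
\end{equation}
which is indeed the sum of two ordinary corners. Similarly,
(\ref{checker}) tends to $4\times1/16$. For $\theta=\pi/4$ and
$\epsilon=-1$, (\ref{wall}) tends to $7/72=5/32-17/288$, the sum of a
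Dirichlet corner of angle $\pi/4$ and of a mixed corner of angle
$3\pi/4$.

Lastly, (\ref{corner}) behaves like $\rho^2(\pi-\theta)^2/(12\pi^2)$
when $\theta\to\pi$. A regular polygonal inclusion with $m$ sides thus
contributes about $\rho^2/(3m)$ for large $m$. This tends to zero, in
agreement with the absence of a curvature term on interfaces.

\section{Conclusion and perspectives}

a) The Weyl formula (\ref{Nbar}) of a piecewise smooth ray-splitting
billiard is built according to the following rules, which hold in the
sense of Eqs.~\ref{main}, \ref{Riesz1} and \ref{Riesz2}:

\qquad (i) Each cell adds to $\mathcal A$ its area multiplied by $N^2$.

\qquad (ii) Each wall or interface adds to $\mathcal L$ its length
multiplied by the coefficient (\ref{lambda}).

\qquad (iii) Each wall adds $(12\pi)^{-1}\int\kappa\,ds$ to
$\mathcal C$, and the curvature of the interfaces adds nothing.

\qquad (iv) Each vertex adds (\ref{Cv}) to $\mathcal C$. This amount
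depends only on the angles, on the ratios of the $a_j$ and on the wall
conditions.

Rules (i)-(iii) are those conjectured in Ref.~\onlinecite{DF}. Rule
(iv) completes them. It confirms that a right angle contributes nothing
in the configuration examined there, where an interface meets a wall.
Eq.~\ref{right} shows that a right-angled corner of an inclusion does
contribute, unless $a$ is continuous.

b) Our result concerns averages of $\mathcal N(k)$. Some averaging is
unavoidable for the constant term, since $\mathcal N(k)$ has jumps of
size at least $1$. For curved edges, we have not determined the
smallest order $\gamma$ for which $\mathcal M_\gamma(k)$ tends to zero.
We have also excluded cusps, at which the straightening of Section III
breaks down.

c) The identity (\ref{variation}) is tied neither to piecewise constant
indices nor to two dimensions. It should therefore be useful for
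graded-index media and for three-dimensional acoustic cavities. In each
case one would first have to prove the analogues of (\ref{exist}) and
(\ref{weighted}) and, in particular, to decide whether logarithmic
terms occur.

\end{document}
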